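\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,height=23.5cm,hmargin={2.5cm,2.5cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\fl}{\mathfrak l}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Quasimodes and the periodic Maxwell system]
{A quasimode proof of operator error estimates\\
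for the nonstationary periodic Maxwell system\\ with constant permeability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL_\eps=\mu_0^{-1/2}\curl\eta(x/\eps)^{-1}\curl\mu_0^{-1/2}
-\mu_0^{1/2}\nabla\nu(x/\eps)\dv\mu_0^{1/2}$ act in $L_2(\R^3;\C^3)$, where $\mu_0>0$ is a
constant matrix and $\eta,\nu$ are periodic, bounded and uniformly positive. Dorodnyi and Suslina
estimated the homogenization error for $\cos(\tau\cL_\eps^{1/2})$ and
$\cL_\eps^{-1/2}\sin(\tau\cL_\eps^{1/2})$, improved the estimates under extra conditions, proved
their sharpness in general, and applied them to the Maxwell system. We give a short
self-contained proof of these results. One cell problem, depending on the quasimomentum $k$,
produces quasimodes with defect $O(|k|^3)$ for the square root of the Bloch operator. The upper
and the lower bounds both follow from this. No analytic perturbation theory or earlier
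homogenization estimate is needed.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Operator error estimates}
Our subject is the small period limit for waves in a periodic medium, with the error measured in
an operator norm. For elliptic operators $\cA_\eps=b(D)^*g(x/\eps)b(D)$ with periodic $g$, Birman
and Suslina \cite{BSu1} showed that the resolvent differs by $O(\eps)$ from that of an effective
operator $\cA^0$. They combined the Floquet--Bloch decomposition with analytic perturbation theory.
The real-space method of Zhikov and Pastukhova is surveyed in \cite{ZhP}.

For the wave equation, the estimates require smooth data and grow with time:
\begin{align}
\bigl\|\cos(\tau\cA_\eps^{1/2})-\cos(\tau(\cA^0)^{1/2})\bigr\|_{H^{1+\kappa}\to L_2}
&\le C(1+|\tau|)^\kappa\eps,\label{i1}\\
\bigl\|\cA_\eps^{-1/2}\sin(\tau\cA_\eps^{1/2})-(\cA^0)^{-1/2}\sin(\tau(\cA^0)^{1/2})
\bigr\|_{H^{\kappa}\to L_2}&\le C(1+|\tau|)^\kappa\eps.\label{i2}
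\end{align}
After a corrector is subtracted, \eqref{i2} holds in the $(H^{1+\kappa}\to H^1)$-norm as well. With
$\kappa=1$, estimate \eqref{i1} is due to Birman and Suslina \cite{BSu3}, and the two estimates for
the sine to Meshkova \cite{M1}. Dorodnyi and Suslina \cite{DSu1,DSu3} proved that $\kappa=1$ is
optimal in general and that $\kappa=1/2$ is possible under conditions at the bottom of the
spectrum. In \cite{DS} they deduced from this theory the results on the Maxwell system that concern
us here.

Meshkova \cite{M2} found another derivation of the case $\kappa=1$, by a Trotter--Kato argument
whose input is the resolvent approximation with corrector. It does not treat $\kappa=1/2$ or
sharpness. For those, the proofs known to us use threshold expansions of spectral projections and,
in part, a division of the eigenvalues into clusters. Later developments are described in
\cite{DSu4,CL}. The recent estimates of \cite{DGJ} are of another kind: they are weighted in time
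and require a source that is regular in time.

\subsection{Main results}
We reprove the main results of \cite{DS}, whose numbering we take from the arXiv text of August
2020. Theorems~\ref{main} and~\ref{thJ} below give the operator estimates
\cite[Theorems 3.21, 3.22]{DS} and their versions for the whole operator $\cL_\eps$.
Theorem~\ref{sharp} gives the sharpness statements \cite[Theorems 3.24--3.27]{DS}.
Theorem~\ref{maxwell} gives the estimates for the fields
\cite[Theorems 4.2, 4.3, 4.5, 4.7]{DS}. The coefficients are only bounded and measurable.

The idea is as follows. Let $\cL(k)$ be the Bloch operator on the cell. We correct a constant unit
vector $c$ by a function $w=O(|k|)$ of mean zero so that $\cL(k)(c+w)$ is again a constant,
$\wh S(k)c$. If $\wh S(k)c=\omega^2c$, then $\omega\asymp|k|$ and
\[
(\cL(k)^{1/2}-\omega)(c+w)=-\omega^2(\cL(k)^{1/2}+\omega)^{-1}w .
\]
The norm of this resolvent may be of order $|k|^{-1}$. On functions of mean zero, however, it is
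bounded, by the Poincar\'e inequality. So the defect is $O(|k|^3)$, which is the accuracy needed
both for $\kappa=1/2$ and for sharpness. The Pythagorean theorem determines the $3\times3$ matrix
$\wh S(k)$ up to $O(|k|^4)$. These two steps are Lemmas~\ref{cell} and~\ref{quasi}.

We also observe that the second sufficient condition for $\kappa=1/2$ in \cite{DS} implies the
first, because every crystal has an optic axis. Finally, Proposition~\ref{rest} settles the case
left between the sufficient conditions and the sharpness condition. We have not found it in the
literature, and the other proofs do not use it.

Several ingredients are borrowed. The matrix $\wh S(k)$ is a Schur (Feshbach) complement. A cell
problem with the quasimomentum kept as a parameter is used for resolvents by Cooper, Kamotski and
Smyshlyaev \cite{CKS}. Approximate Bloch waves are a known tool in long-time homogenization
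\cite{BG,DGR}. The formulas of Subsections~\ref{ss:eff} and~\ref{ss:N} come from
\cite{BSu2,BSu4,Su,DS}; we verify them again. Lemma~\ref{axes} is classical crystal optics
\cite{BW}. Lemma~\ref{mult} is a known multiplier estimate \cite{DSu3}, proved by the Caccioppoli
argument found in \cite{ZhP,PSu}.

\subsection{Plan of the paper}
The operator and its fibers are introduced in \S1. In \S2 we describe the effective
characteristics and construct the quasimodes. The operator estimates and their sharpness are
proved in \S3, and \S4 translates them into estimates for the fields.

\subsection{Notation}
We write $D=-i\nabla$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $\wh f$ for the unitary Fourier
transform. The norm of $L_2(\R^3)$ is $\|\cdot\|$, and $\|f\|_{H^s}=\|\langle D\rangle^sf\|$. The
inner product of $\C^n$ is $\langle\cdot,\cdot\rangle$. On the cell $\Omega$ we use the measure
$dx/|\Omega|$, with norm $\|\cdot\|_\Omega$ and inner product $(\cdot,\cdot)_\Omega$. For a
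periodic $Y$, its mean is $\ol Y$, and $Y^\eps(x)=Y(x/\eps)$. The periodic Sobolev space is
$\wt H^1$. The constants $C$, and those implied by $\lesssim$ and $\asymp$, depend only on the
lattice and on $|\mu_0^{\pm1}|$, $\|\eta^{\pm1}\|_{L_\infty}$, $\|\nu^{\pm1}\|_{L_\infty}$.

\section{The model second order operator}

\subsection{The lattice and the Bloch representation}\label{ss:bloch}
Fix a lattice $\Gamma\subset\R^3$ with cell $\Omega$ and dual lattice $\wt\Gamma$. The Brillouin
zone $\wt\Omega=\{k:|k|<|k-m|\text{ for }0\ne m\in\wt\Gamma\}$ is bounded. It contains the ball
$|k|<r_0$, where $2r_0=\min_{0\ne m\in\wt\Gamma}|m|$, and
\begin{equation}\label{gap}
|m+k|\ge\max\{|k|,|m|/2\}\ge r_0,\qquad k\in\wt\Omega,\quad 0\ne m\in\wt\Gamma .
\end{equation}
Every $f\in L_2(\R^3)$ can be written as
\[
f(x)=(2\pi)^{-3/2}\int_{\wt\Omega/\eps}e^{i\langle x,\xi\rangle}F(\xi,x/\eps)\,d\xi,
\qquad \|f\|^2=\int_{\wt\Omega/\eps}\|F(\xi,\cdot)\|_\Omega^2\,d\xi,
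\]
where $F(\xi,\cdot)$ is the periodic function with Fourier coefficients $\wh f(\xi+m/\eps)$. The
unitary map $f\mapsto F$ is the rescaled Gelfand transformation. It turns multiplication by
$Y^\eps$ into multiplication by $Y$, and $D$ into $\eps^{-1}(D+k)$, where $k=\eps\xi$.

Let $\Pi_\eps$ be the Fourier cutoff to $\wt\Omega/\eps$. The fibers of $\Pi_\eps f$ are the
\emph{constants} $\wh f(\xi)$. Hence
\begin{equation}\label{YPi}
\|Y^\eps\Pi_\eps f\|\le\|Y\|_\Omega\|f\|.
\end{equation}

\subsection{The operator $\cL_\eps$ and the Weyl decomposition}
Let $\mu_0$ and $\eta(x)$ be real symmetric positive $3\times3$ matrices and let $\nu(x)>0$. Assume
that $\mu_0$ is constant, $\eta,\nu$ are periodic, and $\eta^{\pm1},\nu^{\pm1}\in L_\infty$. Put
$r(\xi)c=\xi\times c$ and
\[
b(\xi)=\begin{pmatrix}r(\xi)\mu_0^{-1/2}\\ \xi^t\mu_0^{1/2}\end{pmatrix},\qquad
g=\diag(\eta^{-1},\nu).
\]
The matrix $b(\xi)$ is injective for $\xi\ne0$, so $|b(\xi)c|\asymp|\xi||c|$. The operator
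$\cL_\eps=b(D)^*g^\eps b(D)$ is defined by the form $(g^\eps b(D)u,b(D)u)$ on $H^1(\R^3;\C^3)$. We
have
\begin{equation}\label{ell}
\|\cL_\eps^{1/2}u\|\asymp\|Du\|,\qquad \|\cL_\eps^{-1/2}f\|\lesssim\bigl\||D|^{-1}f\bigr\|,
\end{equation}
where the second estimate follows from the first by duality.

Let $J_\xi\subset\C^3$ be the orthogonal complement of $\mu_0^{1/2}\xi$. In $L_2(\R^3;\C^3)$ put
\[
J=\{u:\dv\mu_0^{1/2}u=0\}=\{u:\wh u(\xi)\in J_\xi\text{ a.e.}\},\qquad
G=J^\perp=\{u:\curl\mu_0^{-1/2}u=0\},
\]
and let $J^s=J\cap H^s$. The projections onto $J$ and $G$ preserve $H^1$, and the form splits,
because $g$ is block diagonal. So $\cL_\eps=\cL_{J,\eps}\oplus\cL_{G,\eps}$. The first part does
not involve $\nu$, and the second does not involve $\eta$.

\subsection{The operators $\cL(k)$}
The fibers of $\cL_\eps$ are $\eps^{-2}\cL(\eps\xi)$, where $\cL(k)$ is the operator in
$L_2(\Omega;\C^3)$ with the form
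\[
\fl_k[u,v]=(g\,b(D+k)u,b(D+k)v)_\Omega,\qquad u,v\in\wt H^1 .
\]
We abbreviate $\fl_k[v]=\fl_k[v,v]$. Fourier series give $\fl_k[v]\asymp\|(D+k)v\|_\Omega^2$, and
then \eqref{gap} gives
\begin{equation}\label{poinc}
|k|\,\|v\|_\Omega+\|v-\ol v\|_{H^1(\Omega)}\lesssim\fl_k[v]^{1/2},\qquad k\in\wt\Omega .
\end{equation}
If $\ol w=0$, then $|(w,v)_\Omega|=|(w,v-\ol v)_\Omega|\lesssim\|w\|_\Omega\,\fl_k[v]^{1/2}$. Thus,
for $0\ne k\in\wt\Omega$,
\begin{equation}\label{dual}
\|\cL(k)^{-1/2}\|\lesssim|k|^{-1},\qquad\text{but}\qquad
\|\cL(k)^{-1/2}w\|_\Omega\lesssim\|w\|_\Omega\quad\text{if }\ol w=0 .
\end{equation}

\section{Effective characteristics and quasimodes}

\subsection{The effective operator}\label{ss:eff}
Define the $3\times4$ matrix $\Lambda\in\wt H^1$ and the matrices $\wt g$, $g^0$ by
\begin{equation}\label{Lam}
\wt g=g(b(D)\Lambda+\one),\qquad b(D)^*\wt g=0,\qquad\ol\Lambda=0,\qquad g^0=\ol{\wt g}.
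\end{equation}
Testing the equation with $\Lambda$ gives $\|\Lambda\|_{H^1(\Omega)}+\|\wt g\|_\Omega\lesssim1$ and
\begin{equation}\label{g0}
g^0=\ol{(b(D)\Lambda+\one)^*g(b(D)\Lambda+\one)} .
\end{equation}
Since $b(D)\Lambda$ has mean zero, $g^0\asymp\one$. The effective operator is
$\cL^0=b(D)^*g^0b(D)$. Its symbol $S(\xi)=b(\xi)^*g^0b(\xi)$ has eigenvalues $\asymp|\xi|^2$, so
\eqref{ell} holds for $\cL^0$ too.

These objects can be made explicit. All auxiliary functions below are real, periodic and of mean
zero. Let $\dv\eta(\nabla\Phi_j+e_j)=0$, $j=1,2,3$, let $\Sigma_\circ$ have the columns
$\nabla\Phi_j$, and put
\[
\wt\eta=\eta(\Sigma_\circ+\one),\qquad\eta^0=\ol{\wt\eta},\qquad
\Sigma=\Sigma_\circ(\eta^0)^{-1},\qquad\underline\nu=\bigl(\ol{\nu^{-1}}\bigr)^{-1}.
\]
The columns of $\Sigma$ are gradients $\nabla\wt\Phi_j$. The columns of
$\wt\eta(\eta^0)^{-1}-\one$ are divergence-free and have mean zero. Therefore Fourier series give
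a matrix $\Psi\in\wt H^1$ and a function $\rho$ with $\nabla\rho\in\wt H^1$ such that, column by
column,
\[
\curl\mu_0^{-1}\Psi=\wt\eta(\eta^0)^{-1}-\one,\qquad\dv\Psi=0,\qquad
\dv\mu_0\nabla\rho=\underline\nu\,\nu^{-1}-1 .
\]
Substitution into \eqref{Lam} shows that
\begin{equation}\label{expl}
\Lambda=i\bigl(\mu_0^{-1/2}\Psi,\ \mu_0^{1/2}\nabla\rho\bigr),\qquad
\wt g=\diag\bigl((\eta^0)^{-1}+\Sigma,\ \underline\nu\bigr),\qquad
g^0=\diag\bigl((\eta^0)^{-1},\underline\nu\bigr).
\end{equation}
In particular, $\cL^0=\cL^0_J\oplus\cL^0_G$.

\subsection{The matrix $N(k)$ and the optic axes}\label{ss:N}
Define a Hermitian matrix, cubic in $k$, by
\begin{equation}\label{N}
N(k)=b(k)^*M(k)b(k),\qquad M(k)=\ol{\wt g^{\,*}b(k)\Lambda+\Lambda^*b(k)^*\wt g}.
\end{equation}
Clearly $|N(k)|\lesssim|k|^3$. To compute it, put
\[
p_{jl}(k)=\ol{\wt\Phi_j\langle\wt\eta(\eta^0)^{-1}e_l,k\rangle},\quad
a(k)=(p_{23}-p_{32},\,p_{31}-p_{13},\,p_{12}-p_{21}),\quad q(k)=\langle a(k),k\rangle .
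\]
The real quadratic form $q$ is the function called $f$ in \cite{DS}. As $\ol\Lambda=0$, only the
block $\Sigma$ of $\wt g$ contributes to $M(k)$. For a real periodic field $F$, integration by
parts gives $\ol{\langle\nabla\wt\Phi_j,k\times F\rangle}=\ol{\wt\Phi_j\langle\curl F,k\rangle}$.
This equals $0$ for $F=\nabla\rho$ and $p_{jl}$ for $F=\mu_0^{-1}\Psi e_l$. Hence
$M(k)=\diag(i(p-p^t),0)=\diag(-ir(a),0)$. Since $r(k)^tr(a)r(k)=\langle a,k\rangle r(k)$, we get
\begin{equation}\label{Nq}
N(k)=-iq(k)\,\mu_0^{-1/2}r(k)\mu_0^{-1/2}.
\end{equation}
So both $S(k)$ and $N(k)$ preserve $J_k$. The matrix $N(k)$ annihilates $\mu_0^{1/2}k$, and it is
invertible on $J_k$ if $q(k)\ne0$.

For $|\theta|=1$, let $\gamma_1(\theta),\gamma_2(\theta)$ be the eigenvalues of $S(\theta)$ on
$J_\theta$. We call $\theta$ an \emph{optic axis} if they are equal. Neither $q$ nor
$\gamma_1,\gamma_2$ depends on $\nu$. The next two conditions are Conditions 3.4 and 3.8 of
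\cite{DS}; see Remark~\ref{dict}.

\begin{condition}\label{c1}
$q\equiv0$, that is, $N\equiv0$.
\end{condition}

\begin{condition}\label{c2}
The form $q$ vanishes on every optic axis, and the functions $\gamma_1,\gamma_2$ either never meet
or are identical.
\end{condition}

\begin{lemma}\label{axes}
There are $n_\pm\in\R^3$ with $|n_+|=|n_-|$ such that
\begin{equation}\label{fres}
|\gamma_1(\theta)-\gamma_2(\theta)|=|n_+\times\vartheta|\,|n_-\times\vartheta|,\qquad
\vartheta=\mu_0^{1/2}\theta .
\end{equation}
Consequently an optic axis exists, and Condition~\ref{c2} implies Condition~\ref{c1}.
\end{lemma}

\begin{proof}
We have $r(\theta)\mu_0^{-1/2}=(\det\mu_0)^{-1/2}\mu_0^{1/2}r(\vartheta)$. Thus on
$J_\theta=\vartheta^\perp$,
\[
S(\theta)=r(\vartheta)^tQ\,r(\vartheta),\qquad
Q=(\det\mu_0)^{-1}\mu_0^{1/2}(\eta^0)^{-1}\mu_0^{1/2}.
\]
Since $r(\vartheta)/|\vartheta|$ rotates the real plane $\vartheta^\perp$, the numbers
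$\gamma_j/|\vartheta|^2$ are the eigenvalues of the form $\langle Qx,x\rangle$ on that plane. In
orthonormal coordinates with $Q=\diag(Q_1,Q_2,Q_3)$, $Q_1\le Q_2\le Q_3$,
\[
\langle Qx,x\rangle-Q_2|x|^2=\langle n_+,x\rangle\langle n_-,x\rangle,\qquad
n_\pm=\bigl(\pm\sqrt{Q_2-Q_1},\,0,\,\sqrt{Q_3-Q_2}\bigr).
\]
On the plane this product has the eigenvalues
$\frac12(\langle n_+',n_-'\rangle\pm|n_+'||n_-'|)$, where $n_\pm'$ are the projections of $n_\pm$.
This proves \eqref{fres}. So $\gamma_1$ and $\gamma_2$ do meet. Under Condition~\ref{c2} every
direction is then an optic axis, and $q\equiv0$.
\end{proof}

\subsection{Quasimodes}
The two lemmas of this subsection are the core of the proof. They use only ellipticity and the
definitions \eqref{Lam} and \eqref{N}.

\begin{lemma}\label{cell}
For $k\in\wt\Omega$ there is a Hermitian matrix $\wh S(k)$ with
\begin{equation}\label{Shat}
|\wh S(k)-S(k)-N(k)|\lesssim|k|^4
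\end{equation}
and the following property. For every $c\in\C^3$ there is $w\in\wt H^1$ with $\ol w=0$ such that
$c+w$ lies in the domain of $\cL(k)$ and
\begin{equation}\label{w}
\cL(k)(c+w)=\wh S(k)c,\qquad\|w\|_\Omega\lesssim|k||c|,\qquad
\fl_k[w-\Lambda b(k)c]^{1/2}\lesssim|k|^2|c| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{poinc}, the functions in $\wt H^1$ of mean zero form a Hilbert space under $\fl_k$. Let
$w$ be the element of this space for which $c+w$ is $\fl_k$-orthogonal to it. Then $w$ is linear
in $c$, and $\|w\|_\Omega^2\lesssim\fl_k[w]\le\fl_k[c]\lesssim|k|^2|c|^2$. For any $v\in\wt H^1$,
\[
\fl_k[c+w,v]=\fl_k[c+w,\ol v]=:\langle\wh S(k)c,\ol v\rangle=(\wh S(k)c,v)_\Omega .
\]
This defines $\wh S(k)$ and gives the equation in \eqref{w}. Taking $v=c+w$, we see that
$\langle\wh S(k)c,c\rangle=\fl_k[c+w]$, so $\wh S(k)$ is Hermitian.

Let $|c|=1$ and $w_1=\Lambda b(k)c$. Then $\|w_1\|_\Omega\lesssim|k|$ and
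\begin{equation}\label{bw1}
b(D+k)(c+w_1)=(b(D)\Lambda+\one)b(k)c+b(k)w_1 .
\end{equation}
If $\ol v=0$, the equation $b(D)^*\wt g=0$ and \eqref{poinc} give
\[
|\fl_k[c+w_1,v]|=\bigl|(\wt g\,b(k)c,b(k)v)_\Omega+(g\,b(k)w_1,b(D+k)v)_\Omega\bigr|
\lesssim|k|^2\,\fl_k[v]^{1/2}.
\]
For $v=w_1-w$ the left side equals $\fl_k[w_1-w]$. Hence $\fl_k[w_1-w]\lesssim|k|^4$, which
completes \eqref{w}. Finally, by orthogonality and then by \eqref{bw1}, \eqref{g0}, \eqref{N},
\[
\langle\wh S(k)c,c\rangle=\fl_k[c+w_1]-\fl_k[w_1-w]=\langle(S(k)+N(k))c,c\rangle+O(|k|^4).
\]
The matrices are Hermitian, so \eqref{Shat} follows.
\end{proof}

\begin{lemma}\label{quasi}
Let $0\ne k\in\wt\Omega$, $X=\cL(k)^{1/2}$, $c\in\C^3$ and $\omega\asymp|k|$. Put
\[
\delta=|k|^3|c|+|k|^{-1}\bigl|(S(k)+N(k)-\omega^2)c\bigr| .
\]
$1^\circ$. For all $\tau\in\R$,
\begin{equation}\label{q1}
\|(e^{i\tau X}-e^{i\tau\omega})c\|_\Omega\lesssim|k||c|+|\tau|\delta .
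\end{equation}
$2^\circ$. If $S(k)c=\omega^2c$, then
\begin{equation}\label{q2}
\|\omega^{-1}X(c+\Lambda b(k)c)-c\|_\Omega\lesssim|k||c|,\qquad
\|(X^{-1}-\omega^{-1})c\|_\Omega\lesssim|c| .
\end{equation}
\end{lemma}

\begin{proof}
Let $u=c+w$ be as in Lemma~\ref{cell}, so that $(X^2-\omega^2)u=(\wh S(k)-\omega^2)c-\omega^2w$.
Apply $(X+\omega)^{-1}$. On the first term use $(x+\omega)^{-1}\le\omega^{-1}$, and on the second
$(x+\omega)^{-1}\le x^{-1}$, for $x>0$. By \eqref{Shat}, \eqref{dual} and \eqref{w},
\begin{equation}\label{key}
\|(X-\omega)u\|_\Omega\le\omega^{-1}|(\wh S(k)-\omega^2)c|+\omega^2\|X^{-1}w\|_\Omega
\lesssim\delta .
\end{equation}
Since $|e^{i\tau x}-e^{i\tau\omega}|\le|\tau||x-\omega|$, the left side of \eqref{q1} is at most
$2\|w\|_\Omega+|\tau|\,\|(X-\omega)u\|_\Omega$. This proves $1^\circ$.

If $S(k)c=\omega^2c$, then $\delta\lesssim|k|^2|c|$. By \eqref{w} and \eqref{key}, each term on the
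right of
\[
X(c+\Lambda b(k)c)-\omega c=X(\Lambda b(k)c-w)+(X-\omega)u+\omega w
\]
is $O(|k|^2|c|)$. This is the first bound in \eqref{q2}. To get the second, apply $X^{-1}$ to the
vector in the first, and use $\|X^{-1}\|\lesssim|k|^{-1}$ and
$\omega^{-1}\|\Lambda b(k)c\|_\Omega\lesssim|c|$.
\end{proof}

\begin{remark}\label{dict}
This remark only matches our hypotheses with those of \cite{DS}. There they are stated through the
three lowest analytic eigenvalue branches $\lambda_l=\gamma_lt^2+\mu_lt^3+\dots$ of $\cL(t\theta)$,
their orthonormal eigenvectors $\varphi_l=\varphi_l^0+O(t)$ with $\varphi_l^0\in\C^3$, and the
matrix $N_0(\theta)=\sum_l\mu_l\langle\cdot,\varphi_l^0\rangle\varphi_l^0$. As noted in \cite{DS},
\emph{$N_0(\theta)\ne0$ exactly when $\theta$ is an optic axis and $q(\theta)\ne0$.}

Here is a check. Pairing $\cL(t\theta)\varphi_l=\lambda_l\varphi_l$ with $c+w$ gives
\[
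\langle(\wh S(t\theta)-\lambda_l)\ol{\varphi_l},c\rangle
=\lambda_l(\varphi_l-\ol{\varphi_l},w)_\Omega=O(t^4).
\]
By \eqref{Shat}, the terms of orders $t^2$ and $t^3$ say that
$S(\theta)\varphi_l^0=\gamma_l\varphi_l^0$ and
$(N(\theta)-\mu_l)\varphi_l^0\in\operatorname{Ran}(S(\theta)-\gamma_l)$. So $N_0$ is the block
diagonal part of $N$ with respect to the eigenspaces of $S$. On an optic axis this part is $N$
itself. Elsewhere it is zero, because $S$ is real and $iN$ is real and antisymmetric.
\end{remark}

\section{Homogenization of the operator $\cL_\eps$}

\subsection{Approximation of the cosine and the sine}
Put $\cS_\eps=\cL_\eps^{-1/2}\sin(\tau\cL_\eps^{1/2})$,
$\cS_0=(\cL^0)^{-1/2}\sin(\tau(\cL^0)^{1/2})$ and $T_\eps=I+\eps\Lambda^\eps\Pi_\eps b(D)$. The
errors to be estimated are
\begin{gather*}
E_1=\cos(\tau\cL_\eps^{1/2})-\cos(\tau(\cL^0)^{1/2}),\qquad E_2=\cS_\eps-\cS_0,\qquad
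E_3=\cS_\eps-T_\eps\cS_0,\\
E_4=g^\eps b(D)\cS_\eps-\bigl(g^0+(\wt g^{\,\eps}-g^0)\Pi_\eps\bigr)b(D)\cS_0 .
\end{gather*}
Let $E_3^\circ,E_4^\circ$ denote $E_3,E_4$ with $\Pi_\eps$ replaced by $I$. Finally, let
\[
h=(1+|\tau|)^\kappa\eps,\qquad V(\xi)=\min\{1,\eps|\xi|\},\qquad
W(\xi)=\min\bigl\{1,\ \eps|\xi|(1+|\tau\xi|^\kappa)\bigr\}\ge V(\xi).
\]

\begin{theorem}\label{main}
Let $\kappa=1$, or let $\kappa=1/2$ and assume Condition~\ref{c1} or Condition~\ref{c2}. Let
$\tau\in\R$ and $\eps>0$.

\noindent$1^\circ$. For $0\le s\le1+\kappa$ and $j=1,2,3$,
\[
\|E_1f\|+\|E_2D_jf\|+\|DE_3f\|+\|E_4f\|\lesssim\|W(D)f\|\lesssim h^{s/(1+\kappa)}\|f\|_{H^s}.
\]
$2^\circ$. We have $\|E_2f\|\lesssim\bigl\||D|^{-1}W(D)f\bigr\|\lesssim h\|f\|_{H^\kappa}$.

\noindent$3^\circ$. If $\eps\le1$, then
$\|E_3^\circ f\|_{H^1}+\|E_4^\circ f\|\lesssim h\|f\|_{H^{1+\kappa}}$.
\end{theorem}

The factor $h^{s/(1+\kappa)}$ is $(1+|\tau|)^{s/2}\eps^{s/2}$ for $\kappa=1$ and
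$(1+|\tau|)^{s/3}\eps^{2s/3}$ for $\kappa=1/2$.

\begin{proof}[Proof of $1^\circ$ and $2^\circ$]
By density we may assume that $\wh f$ has compact support not containing $0$. We claim that
\begin{align}
\bigl\|\bigl(e^{i\tau\cL_\eps^{1/2}}-e^{i\tau(\cL^0)^{1/2}}\bigr)f\bigr\|
&\lesssim\|W(D)f\|,\label{a}\\
\bigl\|\bigl(\cL_\eps^{1/2}T_\eps(\cL^0)^{-1/2}-I\bigr)f\bigr\|&\lesssim\|V(D)f\|,\label{b}\\
\bigl\|\bigl(\cL_\eps^{-1/2}-(\cL^0)^{-1/2}\bigr)f\bigr\|
&\lesssim\bigl\||D|^{-1}V(D)f\bigr\|.\label{c}
\end{align}
Treat $(I-\Pi_\eps)f$ and $\Pi_\eps f$ separately. At frequencies outside $\wt\Omega/\eps$ we have
$W\ge V\gtrsim1$, and $T_\eps$ is the identity. There each of the two terms in each difference
satisfies the bound on its own, by unitarity or by \eqref{ell}.

For $\Pi_\eps f$ pass to the fibers, where $k=\eps\xi$ and $|k|\asymp V(\xi)$. Expand the constant
$\wh f(\xi)$ in an orthonormal eigenbasis of $S(k)$. For a unit eigenvector $c$ with eigenvalue
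$\omega^2$, the fibers of the three left sides are
\[
(e^{i\tau X/\eps}-e^{i\tau\omega/\eps})c,\qquad\omega^{-1}X(c+\Lambda b(k)c)-c,\qquad
\eps(X^{-1}-\omega^{-1})c .
\]
So \eqref{q2} gives \eqref{b} and \eqref{c}. Next, $\delta\lesssim|k|^{1+1/\kappa}$ in
Lemma~\ref{quasi}: for $\kappa=1$ because $|N(k)|\lesssim|k|^3$, and for $\kappa=1/2$ because
$N\equiv0$ (Lemma~\ref{axes}). By \eqref{q1}, the trivial bound $2$, and the inequality
$\min\{1,x\}\le x^\kappa$, the norm of the first fiber is at most a constant times
\[
\min\bigl\{1,\ |k|+(|\tau|/\eps)^\kappa|k|^{1+\kappa}\bigr\}=W(\xi).
\]
This proves \eqref{a}.

Estimate \eqref{a} for $\pm\tau$ bounds $E_1$ and
$\Delta:=\sin(\tau\cL_\eps^{1/2})-\sin(\tau(\cL^0)^{1/2})$. The other errors are given by the
identities
\begin{align}
E_2&=\Delta\,(\cL^0)^{-1/2}+\sin(\tau\cL_\eps^{1/2})\bigl(\cL_\eps^{-1/2}-(\cL^0)^{-1/2}\bigr),
\label{E2}\\
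\cL_\eps^{1/2}E_3&=\Delta-\bigl(\cL_\eps^{1/2}T_\eps(\cL^0)^{-1/2}-I\bigr)\sin(\tau(\cL^0)^{1/2}),
\label{E3}\\
E_4f&=g^\eps b(D)E_3f+(g^\eps-g^0)(I-\Pi_\eps)y
+\eps g^\eps\sum_{l=1}^3b(e_l)\Lambda^\eps\Pi_\eps D_ly .\label{E4}
\end{align}
Here $y=b(D)\cS_0f$, so $|\wh y(\xi)|\lesssim|\wh f(\xi)|$. Identity \eqref{E4} is the product rule
combined with $g\,b(D)\Lambda=\wt g-g$. By \eqref{YPi}, its last two terms have norms
$\lesssim\|V(D)f\|$. Together with \eqref{a}--\eqref{c} and \eqref{ell}, the identities give the
first inequalities in $2^\circ$ and $1^\circ$. The second inequalities follow from
$W\le2h|\xi|\langle\xi\rangle^\kappa$ and $W\le W^{s/(1+\kappa)}$.
\end{proof}

To remove the cutoff $\Pi_\eps$ we need one more estimate.

\begin{lemma}\label{mult}
Let $0<\eps\le1$, $y\in H^{3/2}(\R^3;\C^4)$ and $z=(I-\Pi_\eps)y$. Then
\[
\|\eps\Lambda^\eps z\|_{H^1}+\|\wt g^{\,\eps}z\|+\|z\|\lesssim\eps^{3/2}\|y\|_{H^{3/2}} .
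\]
\end{lemma}

\begin{proof}
Let $\zeta\in C_0^\infty(\R^3)$ be scalar, let $\Lambda_j$ be a column of $\Lambda$, and put
$Z=b(D)\Lambda_j+e_j$. Testing the equation $b(D)^*gZ=0$ with $|\zeta|^2\Lambda_j$ gives
\[
\int|\zeta|^2\langle gZ,Z\rangle\,dx
=\int\bigl\langle gZ,\ |\zeta|^2e_j-b(D|\zeta|^2)\Lambda_j\bigr\rangle\,dx .
\]
Hence $\|\zeta Z\|\lesssim\|\zeta\|+\||D\zeta|\Lambda_j\|$. The same bound holds for
$\|D(\zeta\Lambda_j)\|\asymp\|\zeta(Z-e_j)+b(D\zeta)\Lambda_j\|$. By H\"older's inequality and the
embeddings $H^1\subset L_6$ and $H^{1/2}\subset L_3$ on each cell,
\[
\|\zeta\Lambda_j\|^2\lesssim\sum_{a\in\Gamma}\|\zeta\|^2_{L_3(\Omega+a)}
\lesssim\sum_{a\in\Gamma}\|\zeta\|^2_{H^{1/2}(\Omega+a)}\lesssim\|\zeta\|^2_{H^{1/2}} .
\]
The last step is immediate from the double integral form of the $H^{1/2}$-norm. Apply this also to
the derivatives of $\zeta$. By density we obtain
$\|\Lambda z_1\|_{H^1}+\|\wt gz_1\|+\|z_1\|\lesssim\|z_1\|_{H^{3/2}}$ for all
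$z_1\in H^{3/2}(\R^3;\C^4)$.

Now take $z_1(x)=\eps^{3/2}z(\eps x)$. Its Fourier transform vanishes in the ball of radius $r_0$,
so $\|z_1\|_{H^{3/2}}\lesssim\||D|^{3/2}z_1\|=\eps^{3/2}\||D|^{3/2}z\|$. Changing variables back
proves the lemma.
\end{proof}

\begin{proof}[Proof of $3^\circ$]
With $y=b(D)\cS_0f$ and $z=(I-\Pi_\eps)y$ we have
\[
E_3f=E_2f-\eps\Lambda^\eps\Pi_\eps y,\qquad E_3^\circ f=E_3f-\eps\Lambda^\eps z,\qquad
E_4^\circ f=E_4f-(\wt g^{\,\eps}-g^0)z .
\]
The first identity, \eqref{YPi}, $2^\circ$ and $1^\circ$ give
$\|E_3f\|_{H^1}\lesssim h\|f\|_{H^{1+\kappa}}$. It remains to apply $1^\circ$ and Lemma~\ref{mult},
noting that $1+\kappa\ge3/2$ and $\eps^{3/2}\le h$.
\end{proof}

\subsection{The divergence-free and the gradient parts}
On $J$ the operators $\cL_\eps,\cL^0$ coincide with $\cL_{J,\eps},\cL_J^0$, and the last component
of $b(D)$ vanishes. By \eqref{expl}, for $f\in J$,
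\begin{equation}\label{EJ}
\begin{aligned}
E_3f&=\cS_\eps f-\bigl(I+\eps\mu_0^{-1/2}\Psi^\eps\Pi_\eps\curl\mu_0^{-1/2}\bigr)\cS_0f,\\
iE_4f&=\Bigl((\eta^\eps)^{-1}\curl\mu_0^{-1/2}\cS_\eps f
-\bigl((\eta^0)^{-1}+\Sigma^\eps\Pi_\eps\bigr)\curl\mu_0^{-1/2}\cS_0f,\ 0\Bigr),
\end{aligned}
\end{equation}
and likewise for $E_3^\circ,E_4^\circ$. For $f\in G$ the corrector is
$\eps\mu_0^{1/2}(\nabla\rho)^\eps\Pi_\eps\dv\mu_0^{1/2}\cS_0f$, and the only nonzero component of
$iE_4f$ is $\nu^\eps\dv\mu_0^{1/2}\cS_\eps f-\underline\nu\dv\mu_0^{1/2}\cS_0f$.

\begin{theorem}\label{thJ}
$1^\circ$. For $f\in J$, Theorem~\ref{main} holds with constants independent of $\nu$.

\noindent$2^\circ$. For $f\in G$, its estimates hold with $\kappa=1/2$, with no additional
condition and with constants independent of $\eta$.
\end{theorem}

\begin{proof}
On $J$ neither the errors nor the conditions involve $\nu$, so we may take $\nu=1$. On $G$ the
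errors do not involve $\eta$, so we may take $\eta=\one$; then $\wt\Phi_j=0$ and $q\equiv0$.
\end{proof}

\subsection{Sharpness}
Let $\mathcal E_s(\eps,\tau)\in[0,\infty]$ be any one of the norms
\[
\|E_1\|_{J^s\to L_2},\qquad\|E_2\|_{J^{s-1}\to L_2},\qquad\|E_3\|_{J^s\to H^1},\qquad
\|E_3^\circ\|_{J^s\to H^1},
\]
where $s\ge0$, and $s\ge1$ for the second.\footnote{In \cite[Theorem 3.24, $3^\circ$]{DS} the
target space of $E_3$ is printed as $L_2$. It should be $H^1$, as in Theorem 3.25 there.}

\begin{theorem}\label{sharp}
Suppose that $q(\theta_0)\ne0$ for some optic axis $\theta_0$, that is, $N_0(\theta_0)\ne0$.

\noindent$1^\circ$. If $\tau\ne0$ and $s<2$, then $\eps^{-1}\mathcal E_s(\eps,\tau)\to\infty$ as
$\eps\to0$.

\noindent$2^\circ$. For every $s$ there is $c_s>0$ such that
$\liminf_{\eps\to0}\eps^{-1}\mathcal E_s(\eps,\tau)\ge c_s|\tau|$ for all large $|\tau|$.
\end{theorem}

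Thus an estimate $\mathcal E_s\le C(\tau)\eps$ for small $\eps$ is impossible if $s<2$, and for no
$s$ is it possible with $C(\tau)=o(|\tau|)$. The same is true for the whole operator, since
$J^s\subset H^s$.

\begin{proof}
On $J_{\theta_0}$ the matrix $S(\theta_0)$ is a scalar $\gamma>0$, and $N(\theta_0)$ is invertible.
Choose a unit vector $c\in J_{\theta_0}$ with $N(\theta_0)c=2\beta\sqrt\gamma\,c$, where $\beta$ is
real and nonzero. Fix $\tau\ne0$ and $R\ge1$. For small $\eps$ put $t=\eps R$ and
$\omega=\sqrt\gamma\,t+\beta t^2$. Then $\omega\asymp t$ and
\[
(S(t\theta_0)+N(t\theta_0)-\omega^2)c=-\beta^2t^4c .
\]
Let $c(\xi)$ be the normalized projection of $c$ onto $J_\xi$. Take $f\in J$ with $\|f\|=1$ such
that $\wh f(\xi)$ is a scalar multiple of $c(\xi)$ and is supported in a ball of radius at most
$1/2$ about $R\theta_0$. By continuity we can make the ball so small, depending on $\eps$, that
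$\delta\lesssim t^3$ for all the triples $(\eps\xi,c(\xi),\omega)$, and also
\[
\bigl\|\bigl(e^{\pm i\tau(\cL^0)^{1/2}}-e^{\pm i\tau\sqrt\gamma R}\bigr)f\bigr\|
+\bigl\|\bigl((\cL^0)^{-1/2}-(\sqrt\gamma R)^{-1}\bigr)f\bigr\|\le\eps^2 .
\]
For small $\eps$ we have $\Pi_\eps f=f$, so $E_3f=E_3^\circ f$, and \eqref{q1} gives
\[
\bigl\|\bigl(e^{\pm i\tau\cL_\eps^{1/2}}-e^{\pm i\tau(\sqrt\gamma R+\eps\beta R^2)}\bigr)f\bigr\|
\lesssim\eps R+|\tau|\eps^2R^3 .
\]
The two phases differ by $\eps\tau\beta R^2$. Hence, as $\eps\to0$,
\begin{align*}
\|E_1f\|&\ge\eps R\bigl(|\beta\tau|R\,|\sin(\tau\sqrt\gamma R)|-C\bigr)-o(\eps),\\
\|\Delta f\|&\ge\eps R\bigl(|\beta\tau|R\,|\cos(\tau\sqrt\gamma R)|-C\bigr)-o(\eps),
\end{align*}
with $C$ independent of $\tau$ and $R$. By \eqref{E2}, \eqref{E3}, \eqref{b} and \eqref{c}, both
$\sqrt\gamma R\,\|E_2f\|$ and $\|\cL_\eps^{1/2}E_3f\|$ are at least
$\|\Delta f\|-C\eps R-o(\eps)$. Also $\|f\|_{H^s}\le(3R)^s$. Therefore
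\[
\liminf_{\eps\to0}\eps^{-1}\mathcal E_s(\eps,\tau)\gtrsim3^{-s}R^{1-s}\bigl(|\beta\tau|R-C\bigr)
\]
whenever the relevant sine or cosine has modulus one. Such $R$ form an arithmetic progression with
step $\pi/(\sqrt\gamma|\tau|)$. For $1^\circ$ let $R\to\infty$ along it. For $2^\circ$ choose its
member in $[1,2]$, which exists when $|\tau|$ is large.
\end{proof}

Examples satisfying the hypothesis of Theorem~\ref{sharp}, and examples satisfying
Condition~\ref{c1}, are given in \cite[\S4]{DSu2}.

\subsection{The remaining case}
This subsection is a complement and may be skipped. Together with Theorem~\ref{sharp}, it shows
that $\kappa=1/2$ is possible \emph{if and only if} $N_0\equiv0$.

\begin{proposition}\label{rest}
Suppose that $q$ vanishes on every optic axis. Then $q^2\le K|\gamma_1-\gamma_2|$ on the unit
sphere for some $K$, and Theorem~\ref{main} holds with $\kappa=1/2$ and constants depending also on
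$K$.
\end{proposition}

\begin{proof}
If $n_\pm=0$ in \eqref{fres}, then $q\equiv0$. Otherwise $q$ is Lipschitz on the sphere and
vanishes where $\vartheta\parallel n_\pm$. So $|q(\theta)|\le K^{1/2}|n_\pm\times\vartheta|$ for
both signs and some $K$. Multiplying the two bounds proves the first claim.

Only \eqref{a} needs a new proof. Let $k=t\theta\in\wt\Omega$. Take a real orthonormal eigenbasis
of $S(\theta)$ with $c_1,c_2\in J_\theta$. For a basis vector $c$ with $S(k)c=\omega^2c$, we must
show that
\[
A:=\|(e^{i\tau X}-e^{i\tau\omega})c\|_\Omega\lesssim t+(|\tau|t^3)^{1/2}.
\]
Recall that $A\le2$. If $N(\theta)c=0$, the bound follows from \eqref{q1}. Otherwise $c=c_1$, say,
and $d=|\gamma_1-\gamma_2|>0$. By \eqref{Nq}, $N(\theta)c_1$ is parallel to $c_2$, and
$n=|N(\theta)c_1|=|N(\theta)c_2|$ satisfies $n^2\lesssim d$. Estimate \eqref{q1} gives
$A\lesssim t+|\tau|t^3+|\tau|t^2n$. On the other hand, put
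$c'=t(\gamma_1-\gamma_2)^{-1}N(\theta)c_1$. Then $|c'|=tn/d$ and
\[
|(S(k)+N(k)-\omega^2)(c_1+c')|=t^3|N(\theta)c'|=t^4n^2/d\lesssim t^4 .
\]
If $|c'|\le1$, then \eqref{q1} for $c_1+c'$ gives $A\lesssim t+|\tau|t^3+tn/d$. If $|c'|>1$, this
bound is trivial. Finally,
$\min\{|\tau|t^2n,\,tn/d\}\le(|\tau|t^3n^2/d)^{1/2}\lesssim(|\tau|t^3)^{1/2}$.
\end{proof}

\section{Homogenization of the nonstationary Maxwell system}

\subsection{Statement of the problem and reduction to second order}
Let $\phi,f\in L_2(\R^3;\C^3)$ with $\dv\mu_0\phi=0$. The electric and magnetic fields
$u_\eps,v_\eps$ solve
\begin{gather*}
\partial_\tau u_\eps=(\eta^\eps)^{-1}\curl v_\eps,\qquad
\partial_\tau v_\eps=-\mu_0^{-1}\curl u_\eps,\qquad\dv\eta^\eps u_\eps=\dv\mu_0v_\eps=0,\\
u_\eps|_{\tau=0}=P_\eps f,\qquad v_\eps|_{\tau=0}=\phi .
\end{gather*}
Here $P_\eps f$ is $f$ minus the square integrable gradient that makes $\dv\eta^\eps P_\eps f=0$.
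The displacements are $w_\eps=\eta^\eps u_\eps$ and $z_\eps=\mu_0v_\eps$. The homogenized fields
$u_0,v_0,w_0,z_0$ are defined in the same way with $\eta^0$ in place of $\eta^\eps$.

Put $\psi=-\mu_0^{-1/2}\curl f$. Since $\curl P_\eps f=\curl f$, eliminating $u_\eps$ gives
\[
\mu_0^{1/2}v_\eps=\cos(\tau\cL_\eps^{1/2})\mu_0^{1/2}\phi+\cS_\eps\psi,\qquad
U_\eps(\tau):=u_\eps(\tau)-u_\eps(0)=\int_0^\tau(\eta^\eps)^{-1}\curl v_\eps\,d\tau',
\]
and likewise for $v_0$ and $U_0$. We take $\nu=1$ here. For $f\notin H^1$, the operator
$\cS_\eps D_j$ is extended by continuity, which \eqref{ell} allows.

\subsection{Estimates for the fields}
The remainders of the approximations with correctors are
\begin{align*}
R_v&=v_\eps-v_0-\eps\mu_0^{-1}\Psi^\eps\Pi_\eps\curl v_0,&
R_z&=z_\eps-z_0-\eps\Psi^\eps\Pi_\eps\curl v_0,\\
R_u&=U_\eps-(I+\Sigma_\circ^\eps\Pi_\eps)U_0,&
R_w&=\eta^\eps U_\eps-\bigl(\eta^0+(\wt\eta^{\,\eps}-\eta^0)\Pi_\eps\bigr)U_0,
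\end{align*}
and $R_{\rm fl}=(\eta^\eps)^{-1}\curl v_\eps-((\eta^0)^{-1}+\Sigma^\eps\Pi_\eps)\curl v_0$. Note
that $\eta^\eps U_\eps=w_\eps(\tau)-w_\eps(0)$ and $\eta^0U_0=w_0(\tau)-w_0(0)$.

\begin{theorem}\label{maxwell}
Let $\kappa$ be as in Theorem~\ref{main}, $0\le s\le1+\kappa$, $\sigma=s/(1+\kappa)$, $\tau\in\R$
and $\eps>0$.

\noindent$1^\circ$. We have
$\|v_\eps-v_0\|+\|z_\eps-z_0\|\lesssim h^\sigma(\|\phi\|_{H^s}+\|f\|_{H^s})$.

\noindent$2^\circ$. If $\phi=0$, then
\[
\|DR_v\|+\|DR_z\|+\|R_{\rm fl}\|\lesssim h^\sigma\|f\|_{H^{1+s}},\qquad
\|R_u\|+\|R_w\|\lesssim|\tau|h^\sigma\|f\|_{H^{1+s}} .
\]
For $s=1+\kappa$ and $\eps\le1$, these estimates hold with $\Pi_\eps$ replaced by $I$ and with the
full $H^1$-norms of $R_v$ and $R_z$.

\noindent$3^\circ$. Let $\phi,f\in L_2$ in $1^\circ$, and $f\in H^1$ in $2^\circ$. Then for fixed
$\tau$ the left sides tend to zero as $\eps\to0$.
\end{theorem}

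\begin{proof}
We have $\mu_0^{1/2}(v_\eps-v_0)=E_1\mu_0^{1/2}\phi+E_2\psi$, so Theorem~\ref{main} gives
$1^\circ$. Let $\phi=0$ and $f\in H^1$. Then $\psi\in J$, and \eqref{EJ} gives
\begin{gather*}
\mu_0^{1/2}R_v=E_3\psi,\qquad R_z=\mu_0R_v,\qquad(R_{\rm fl},0)=iE_4\psi,\\
R_u=\int_0^\tau R_{\rm fl}\,d\tau',\qquad
R_w=\eta^\eps R_u+(\eta^\eps-\eta^0)(I-\Pi_\eps)U_0 .
\end{gather*}
The same identities hold with $I$ in place of $\Pi_\eps$ and $E_3^\circ,E_4^\circ$ in place of
$E_3,E_4$. Moreover $|\wh U_0|\lesssim|\tau||\wh\psi|$, so
$\|(I-\Pi_\eps)U_0\|\lesssim|\tau|\,\|W(D)\psi\|$. Since $W$ and $h$ increase with $|\tau|$,
Theorem~\ref{main} gives $2^\circ$. Statement $3^\circ$ follows from the bounds in terms of $W(D)$
by dominated convergence, because $W\le1$ and $W\to0$ pointwise.
\end{proof}

The test functions in the proof of Theorem~\ref{sharp} belong to $J$ and have frequencies
$|\xi|\ge1/2$. Each can therefore serve as $\mu_0^{1/2}\phi$, or as $\psi$ with
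$\|f\|_{H^{1+s}}\asymp\|\psi\|_{H^s}$. So, under the hypothesis of that theorem, the estimates for
$v_\eps$ and $z_\eps$ with $\kappa=1$, $s=2$ are sharp both in the smoothness of the data and in
the growth in $\tau$.

\end{document}
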